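\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\SV}{SV}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Secant non-defectivity via stationarity along a divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galuppi and Oneto proved that the Segre-Veronese embedding of $\p^m\times\p^n$ in bidegree $(c,d)$ is not defective when $c,d\ge 3$. We give a short proof, by a single induction on the dimension. It needs no computer calculation, and the only result it quotes is Terracini's Lemma. The main tool is a stationarity argument for double points, some of which lie on a divisor. The same proof works for two or more factors.
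\end{abstract}

\maketitle

\section{Introduction}

A projective variety is \textit{defective} if one of its secant varieties has smaller dimension than a count of parameters predicts. For Veronese, Segre and Segre-Veronese varieties, these dimensions determine the rank of a general tensor of the corresponding symmetry type; see \cite{guide} for a survey. Alexander and Hirschowitz \cite{AH95} classified the defective Veronese varieties: apart from quadrics, there are four.

The next case is the embedding $\SV_{m\times n}^{c,d}$ of $\p^m\times\p^n$ by forms of bidegree $(c,d)$. The following statement was conjectured by Abo and Brambilla \cite{AB} and proved by Galuppi and Oneto \cite[Theorem 1.2]{GO}. The purpose of this paper is to give a simpler proof.

\begin{theorem}[Galuppi-Oneto]\label{thm:main}
The variety $\SV_{m\times n}^{c,d}$ is not defective, for all $m,n\ge 1$ and all $c,d\ge 3$.
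\end{theorem}

The original proof starts from the reduction in \cite{AB} to the bidegrees $(3,3)$, $(3,4)$ and $(4,4)$. A collision of double points then leads to systems with a triple or a quadruple point, which are studied by nested inductions. These use the Alexander-Hirschowitz Theorem, the results of \cite{BBC,BCC} on $\p^m\times\p^1$ and on bidegree $(1,d)$, software computations, and more than thirty arithmetic lemmas. Extensions to more factors are due to Abo, Brambilla, Galuppi and Oneto \cite{ABGO}, whose induction takes Theorem \ref{thm:main} as its base case, and to Ballico \cite{Bal}, who also allows some factors of degree two.

We deduce Theorem \ref{thm:main} from the following criterion. From now on, $n$ denotes the dimension of the whole product, and $\LL(2^r)$ is the subspace of $\LL$ of forms singular at $r$ general points.

\begin{theorem}\label{thm:criterion}
Let $X=\p^{n_1}\times\dots\times\p^{n_k}$ have dimension $n\ge 2$. Let $\LL$ and $\LL'$ be the spaces of forms of multidegrees $(d_1,\dots,d_k)$ and $(d_1-1,d_2,\dots,d_k)$, where $d_1\ge 3$ and all $d_i\ge 1$. Let $\LL_H$ and $\LL'_H$ be their restrictions to a divisor $H$ of multidegree $(1,0,\dots,0)$. Write $\dim\LL_H=ns+e$ with integers $s$ and $0\le e<n$. Assume that
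\begin{enumerate}
\item $\dim\LL_H(2^s)=e$,
\item $s\ge\binom n2$, and
\item $\dim\LL'_H\ge s+ne+\binom n2$.
\end{enumerate}
Then the embedding of $X$ by $\LL$ is not defective.
\end{theorem}

Condition (1) concerns a variety of dimension $n-1$, embedded with the same degrees, and the other two conditions are numerical. No non-defectivity is assumed in lower degree, where the defective cases occur. Systems of lower degree do appear in the proof, but it is enough to know their dimensions up to an error of $\binom n2$, and Section \ref{sec:stationarity} bounds this error directly. Starting from $\p^1$ and applying the criterion repeatedly, we obtain Theorem \ref{thm:main} together with \cite[Theorem 1.1]{ABGO}.

\begin{theorem}\label{thm:all}
If $k\ge 2$ and $d_1,\dots,d_k\ge 3$, then the embedding of $\p^{n_1}\times\dots\times\p^{n_k}$ in multidegree $(d_1,\dots,d_k)$ is not defective, for all $n_1,\dots,n_k\ge 1$.
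\end{theorem}

The proof rests on two known ideas, and we prove what we need of both. The first is the \textit{differential Horace method} of Alexander and Hirschowitz \cite{AH95,AH00}, applied to products in \cite{AB}. The second is the \textit{stationarity} argument of \AA dlandsvik \cite{Adl} and Nenashev \cite{Nen}. Taveira Blomenhofer and Casarotti developed it for invariant varieties \cite{BC23} and for several families of points \cite{BC25}. The closest earlier work is \cite{ABGO}, where the Horace method is already combined with a bound from \cite{BC23}, in an induction on the number of factors, the dimension and the degree. Our contribution is to apply stationarity to the stabilizer of $H$. This gives Proposition \ref{pro:mixed}, which bounds the residual system of the Horace method directly. The resulting criterion is precise enough to leave no initial cases other than $\p^1$.

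\subsection*{Structure of the paper}
Section \ref{sec:basics} fixes notation and proves the differential Horace lemma. Section \ref{sec:stationarity} proves Theorem \ref{thm:criterion}, and Section \ref{sec:SV} deduces Theorems \ref{thm:main} and \ref{thm:all}. The two numerical conditions are checked in Appendix \ref{app}.

\section{Basics and background}\label{sec:basics}

The ground field is $\C$. Linear systems are vector spaces, and their dimensions are counted accordingly.

\begin{notation}
Let $X=\p^{n_1}\times\dots\times\p^{n_k}$ and $n=\dim X$. Let $\LL$ be the space of forms of multidegree $(d_1,\dots,d_k)$, with $k$, the $n_i$ and the $d_i$ all positive. Lowering $d_1$ by one or two gives the spaces $\LL'$ and $\LL''$. Let $x_0$ be a coordinate on the first factor and let $H=\{x_0=0\}$. When $n\ge 2$, the divisor $H$ is again a product of projective spaces, from which we drop the first factor if $n_1=1$. We identify the restriction $\LL_H$ with the space of forms not involving $x_0$, so that
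\[
\LL=\LL_H\oplus x_0\LL'\qquad\text{and}\qquad\LL'=\LL'_H\oplus x_0\LL''.
\]
\end{notation}

\subsection{Secant varieties and double points}
For $y\in X$, let $j_y\colon\LL\to\C^{n+1}$ send a form to its value and first derivatives at $y$, in a standard affine chart. This map is surjective because all $d_i$ are positive. A form $F$ is \textbf{singular} at $y$, or has a \textbf{double point} there, if $j_yF=0$. By semicontinuity, the dimension of the space of forms singular at $r$ given points is smallest when the points are general.

The \textbf{virtual dimension} of $\LL(2^r)$ is $\vdim\LL(2^r)=\dim\LL-(n+1)r$. We always have
\[
\dim\LL(2^r)\ge\max\{0,\vdim\LL(2^r)\},
\]
and $\LL(2^r)$ is \textbf{special} if the inequality is strict.

The \textbf{$r$-th secant variety} $\sigma_r(X)$ of $X\subset\p\LL^\vee$ is the closure of the union of the spans of $r$ points of $X$. The embedding is \textbf{defective} if $\dim\sigma_r(X)<\min\{\dim\LL,(n+1)r\}-1$ for some $r$. Terracini's Lemma (see \cite[Corollary 1]{guide}) gives
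\[
\codim\sigma_r(X)=\dim\LL(2^r).
\]
Hence the embedding is defective if and only if some $\LL(2^r)$ is special.

\subsection{Points on a divisor}
Let $n\ge 2$. A \textbf{double point of $H$} at $q\in H$ is the requirement that $F|_H$ be singular at $q$, which amounts to $n$ linear equations. We write $\LL(2^a,2_H^b,1_H^s)$ for the subspace of $\LL$ defined by $a$ general double points of $X$, $b$ general double points of $H$, and $s$ general simple points of $H$. A multiple of $x_0$ satisfies all the conditions on $H$, so
\begin{equation}\label{eq:kernel}
\LL(2^a,2_H^b)\cap x_0\LL'=x_0\LL'(2^a).
\end{equation}
A general simple point of $H$ lowers the dimension of a system by one, unless the whole system vanishes on $H$. Therefore
\begin{equation}\label{eq:simple}
\dim\LL(2^a,2_H^b,1_H^s)=\max\{\dim\LL(2^a,2_H^b)-s,\ \dim\LL'(2^a)\}.
\end{equation}

\subsection{The differential Horace method}
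The next lemma is due to Alexander and Hirschowitz. We prove it by rescaling the matrix of conditions, in the spirit of \cite{Dra}.

\begin{lemma}\label{lem:horace}
Let $n\ge 2$ and $d_1\ge 2$. For all $s,e,t\ge 0$,
\[
\dim\LL(2^{s+e+t})\le\dim\LL_H(2^s,1^e)+\dim\LL'(2^t,2_H^e,1_H^s).
\]
\end{lemma}

\begin{proof}
Choose a standard affine chart with coordinates $(x,z)\in\C\times\C^{n-1}$, in which $x$ is the dehomogenization of $x_0$. Fix general points $u_1,\dots,u_s,w_1,\dots,w_e\in\C^{n-1}$ and $p_1,\dots,p_t\in\C^n$. For $\tau\ne 0$, every $F\in\LL$ has a unique expression
\[
F=\tau^3A(z)+xB(x,z),\qquad A\in\LL_H,\quad B\in\LL'.
\]
Require $F$ to be singular at the points $(0,u_i)$, $(\tau^2,w_i)$ and $p_i$. This is equivalent to the equations
\[
\begin{array}{llll}
A=0, & \nabla_zA=0, & B=0 & \text{at }(0,u_i),\\[2pt]
A-\tau\,\partial_xB=0,\quad & B+\tau^2\partial_xB=0,\quad & \nabla_zB+\tau\nabla_zA=0\quad & \text{at }(\tau^2,w_i),
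\end{array}
\]
together with $j_{p_i}(\tau^3A+xB)=0$. Indeed, the expressions in the second row are the values at $(\tau^2,w_i)$ of $\tau^{-3}(F-x\partial_xF)$, of $\partial_xF$ and of $\tau^{-2}\nabla_zF$.

These equations are linear in $(A,B)$, and their coefficients are polynomials in $\tau$. For $\tau\ne 0$ the space of solutions has dimension at least $\dim\LL(2^{s+e+t})$. By semicontinuity, the same is true for $\tau=0$. At $\tau=0$ the equations say that $A\in\LL_H(2^s,1^e)$ and $B\in\LL'(2^t,2_H^e,1_H^s)$.
\end{proof}

\section{Non-defectivity via stationarity}\label{sec:stationarity}

In this section we prove Theorem \ref{thm:criterion}. Set
\[
h(a,b)=\dim\LL(2^a,2_H^b)\qquad\text{and, for }a\ge 1,\qquad\delta(a,b)=h(a-1,b)-h(a,b).
\]
If $n=1$, we only consider $b=0$.

A \textit{configuration of type $(a,b)$} is a point $Z\in X^a\times H^b$. It defines a subspace $\LL(Z)$, by imposing $a$ double points of $X$ and $b$ double points of $H$. Fix $y\in X\setminus H$ and put
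\[
J(Z)=j_y(\LL(Z))\subset\C^{n+1}.
\]
The linear changes of coordinates preserving $H$ act transitively on $X\setminus H$, so $y$ can serve as a general point. Thus $\delta(a,b)=\dim J(Z)$ for a general $Z$ of type $(a-1,b)$. Adding a point to $Z$ can only shrink $J(Z)$. Hence $0\le\delta\le n+1$, and $\delta$ is non-increasing in both arguments.

Part (1) of the next lemma is a case of the Stationarity Lemma of \cite{BC23}, and the exchange of points in the proof comes from there. Part (2) is the version along $H$.

\begin{lemma}\label{lem:stationary}
Let $a\ge 1$ and assume that $\delta(a,b)\le n$.
\begin{enumerate}
\item If $b=0$ and $\delta(a+1,0)=\delta(a,0)$, then $\LL(2^{a-1})=0$.
\item If $\delta(a+1,b)=\delta(a,b+1)=\delta(a,b)$, then every form in $\LL(2^{a-1},2_H^b)$ vanishes on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together. Let $Z$ be general of type $(a-1,b)$. Obtain $Z'$ by replacing one point of $Z$ with a new general point of the same kind. Their union is general of type $(a,b)$ or $(a-1,b+1)$, and only the first type occurs if $b=0$. The space $J(Z\cup Z')$ lies in both $J(Z)$ and $J(Z')$, and by hypothesis all three have the same dimension. Hence $J(Z)=J(Z')$. Replacing the points one at a time, we see that $J(Z)$ equals a fixed subspace $J$ for all $Z$ in a dense open set $U\subset X^{a-1}\times H^b$. We have $\dim J=\delta(a,b)\le n$.

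Let $E$ be the vector space of tuples $g=(g_1,\dots,g_k)$, where $g_i$ is an endomorphism of $\C^{n_i+1}$. In case (2), we also require $g_1$ to map the hyperplane $x_0=0$ into itself. In both cases the invertible elements of $E$ act on $X^{a-1}\times H^b$. Take $Z\in U$ and $F\in\LL(Z)$. The invertible $g$ with $g^{-1}Z\in U$ form an open subset of $E$ containing the identity, and they satisfy $F\circ g\in\LL(g^{-1}Z)$. So the closed condition
\[
j_y(F\circ g)\in J
\]
holds on a dense subset of $E$. It therefore holds for every $g\in E$, invertible or not.

Suppose that $F(q)\ne 0$ at a point $q$ of $X$, with $q\in H$ in case (2). Represent $q$ by vectors $q_i\in\C^{n_i+1}$. For arbitrary linear forms $\ell_i$, the maps $g_i(v)=\ell_i(v)q_i$ define an element of $E$, and
\[
F\circ g=F(q)\,\ell_1^{d_1}\cdots\ell_k^{d_k}.
\]
Such products span $\LL$. Hence $J=j_y(\LL)=\C^{n+1}$, a contradiction.
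\end{proof}

Summing the increments gives a form of the bounds of \cite{Adl,BC23}.

\begin{proposition}\label{pro:pure}
If $\LL(2^a)$ is special, then
\[
\dim\LL(2^a)\le\binom n2\qquad\text{and}\qquad\dim\LL(2^a)\le\vdim\LL(2^a)+\binom n2.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stationary}(1), the non-increasing sequence $\delta_i=\delta(i,0)$ takes each of the values $1,\dots,n$ at most once. Since $\LL(2^i)=0$ for large $i$, we have
\[
\dim\LL(2^a)=\sum_{i>a}\delta_i\qquad\text{and}\qquad\dim\LL(2^a)-\vdim\LL(2^a)=\sum_{i=1}^a(n+1-\delta_i).
\]
As $\LL(2^a)$ is special, both sums are positive, so $n\ge\delta_a>\delta_{a+1}\ge 1$. In each sum, the nonzero terms are therefore distinct elements of $\{1,\dots,n-1\}$.
\end{proof}

The same error term controls systems with double points of $H$.

\begin{proposition}\label{pro:mixed}
Let $n\ge 2$. For all $a,b\ge 0$,
\[
\dim\LL(2^a,2_H^b)\le\max\left\{\dim\LL(2_H^b)-(n+1)a,\ \dim\LL'(2^a)+\binom n2\right\}.
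\]
\end{proposition}

\begin{proof}
If $a=0$ or $\delta(a,b)=n+1$, then $h(a,b)=h(0,b)-(n+1)a$, by monotonicity of $\delta$. Assume now that $\delta(a,b)\le n$. Starting from $(a,b)$, move from $(i,j)$ to $(i+1,j)$ or to $(i,j+1)$ so that $\delta$ strictly decreases, for as long as this is possible.

Each move lowers $h$ by at most the new value of $\delta$. For a move to $(i+1,j)$, this is the definition of $\delta$. For a move to $(i,j+1)$, specialize one double point of $X$ to a point of $H$ and forget the derivative transverse to $H$. This gives $h(i,j)\le h(i-1,j+1)$, and hence
\[
h(i,j)-h(i,j+1)\le\delta(i,j+1).
\]
The new values of $\delta$ are distinct and smaller than $n$, so $h$ drops by at most $\binom n2$ in total.

At the final pair $(i,j)$, Lemma \ref{lem:stationary}(2) shows that all forms in $\LL(2^i,2_H^j)\subset\LL(2^{i-1},2_H^j)$ vanish on $H$. By \eqref{eq:kernel}, we get $h(i,j)=\dim\LL'(2^i)\le\dim\LL'(2^a)$.
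\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $t\ge 0$ and set $v=\vdim\LL(2^{s+e+t})$. We have $\dim\LL=ns+e+\dim\LL'$ and $\dim\LL'=\dim\LL'_H+\dim\LL''$. Together with condition (3), this gives
\begin{equation}\label{eq:v}
v=\dim\LL'-(n+1)t-ne-s\ \ge\ \vdim\LL''(2^t)+\binom n2.
\end{equation}
Since $d_1\ge 3$, Proposition \ref{pro:pure} applies to $\LL''$. Whether or not $\LL''(2^t)$ is special, we obtain
\begin{equation}\label{eq:second}
\dim\LL''(2^t)\le\max\{0,v\}.
\end{equation}
We now bound the two terms in Lemma \ref{lem:horace}.
\begin{itemize}
\item \textit{Trace.} By condition (1), $\LL_H(2^s)$ has dimension $e$. Hence $\LL_H(2^s,1^e)=0$.

\item \textit{Residue.} By condition (3),
\[
\dim\LL'_H(2^e)\ge\dim\LL'_H-ne>\binom{n-1}2.
\]
Proposition \ref{pro:pure}, applied on $H$, shows that $\LL'_H(2^e)$ is not special. So the $e$ double points of $H$ impose independent conditions, and $\dim\LL'(2_H^e)=\dim\LL'-ne$. Now apply Proposition \ref{pro:mixed} to $\LL'$. By \eqref{eq:v} and condition (2),
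\[
\dim\LL'(2^t,2_H^e)\le\max\left\{v+s,\ \dim\LL''(2^t)+s\right\}.
\]
From \eqref{eq:simple}, applied to $\LL'$, and \eqref{eq:second}, we conclude that
\[
\dim\LL'(2^t,2_H^e,1_H^s)\le\max\{v,\dim\LL''(2^t)\}\le\max\{0,v\}.
\]
\end{itemize}
By Lemma \ref{lem:horace}, $\dim\LL(2^{s+e+t})\le\max\{0,v\}$. Thus $\LL(2^r)$ is not special for any $r\ge s+e$. For $t=0$ we have $v>0$ by \eqref{eq:v}, so $s+e$ general double points impose independent conditions on $\LL$. Any subset of them does too, which settles the cases $r<s+e$.
\end{proof}

\begin{remark}
If $e>n_1$, then $e$ general points of $H$ are not general in $X$, because their projections to $\p^{n_1}$ lie on a hyperplane. This is why the residue needs Proposition \ref{pro:mixed} in addition to Proposition~\ref{pro:pure}.
\end{remark}

\section{\texorpdfstring{$\SV_{m\times n}^{c,d}$}{SV} is not defective}\label{sec:SV}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
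Theorem \ref{thm:main} is the case $k=2$ of Theorem \ref{thm:all}, which we prove by induction on $n=\dim X\ge 2$. Order the factors as follows.
\begin{equation}\label{eq:order}
\parbox{0.85\textwidth}{If $X$ has exactly two factors and one of them is a line, write $X=\p^{n-1}\times\p^1$. Otherwise, put a factor of smallest dimension first.}
\end{equation}
If $n=2$, then $H=\p^1$, where no system is special. If $n\ge 3$, then $H$ is a product of at least two projective spaces of positive dimension, with all degrees at least three, so it is not defective by induction. In both cases condition (1) of Theorem \ref{thm:criterion} holds. Conditions (2) and (3) hold by Lemma \ref{lem:numbers}. Hence $X$ is not defective.
\end{proof}

\appendix
\section{Arithmetic computations}\label{app}

\begin{lemma}\label{lem:numbers}
Let $k\ge 2$ and $d_1,\dots,d_k\ge 3$. If the factors are ordered as in \eqref{eq:order}, then conditions (2) and (3) of Theorem \ref{thm:criterion} hold.
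\end{lemma}

\begin{proof}
Write $m=n_1$, $c=d_1$ and $N=\dim\LL_H=ns+e$. If $n=2$, then $\dim\LL'_H=N\ge 4$, so $s\ge 2$ and $e\le 1$. The two conditions read $s\ge 1$ and $s\ge e+1$, and both hold.

Let $n\ge 3$, so that $H$ has at least two factors. The function $f(a)=\binom{a+3}3$ has $f(0)=1$ and decreasing ratios $f(a+1)/f(a)$. Hence $f(a)f(b)\ge f(1)f(a+b-1)\ge f(a+b)$ for $a,b\ge 1$, and so
\begin{equation}\label{eq:N}
N\ge f(1)f(n-2)=\tfrac23\,n(n^2-1).
\end{equation}
In particular $N/n\ge\binom n2$, which gives condition (2).

We have $\dim\LL'_H=\frac{c}{m+c-1}N$ and $s=(N-e)/n$. After multiplication by $6/(n-1)$, condition (3) becomes
\begin{equation}\label{eq:Q}
Q:=\lambda\cdot\frac{6N}{n(n-1)}\ \ge\ (n+1)\frac{6e}{n}+3n,\qquad\text{where }\lambda=\frac{cn}{m+c-1}-1.
\end{equation}
Since $e\le n-1$, the right-hand side is less than $9n$. Note also that $\lambda$ is non-decreasing in $c$. There are three cases.
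\begin{itemize}
\item \textit{Case $X\ne\p^{n-1}\times\p^1$.} Here $n\ge m+2$ and $n\ge 2m$. Thus $\lambda\ge\frac{3n}{m+2}-1\ge 2$, and $\lambda\ge 3$ if $n\ge 8$. By \eqref{eq:N}, $Q\ge 4\lambda(n+1)$. This is at least $8(n+1)\ge 9n$ for $n\le 8$, and at least $12(n+1)$ for $n\ge 8$.

\item \textit{Case $X=\p^{n-1}\times\p^1$ and $c\ge 4$.} Here $\lambda\ge\frac{3n-2}{n+2}$ and $N\ge 4\binom{n+2}4$. Since $n\ge 3$, we get $Q\ge(3n-2)(n+1)\ge 9n$.

\item \textit{Case $X=\p^{n-1}\times\p^1$ and $c=3$.} Put $D=d_2+1\ge 4$. Then $N=Dn(n^2-1)/6$ and $Q=D(2n-1)$. The number $\rho=6e/n=D(n^2-1)-6s$ is the remainder of $D(n^2-1)$ modulo $6$, so $\rho\le 5$. Since $n^2-1\not\equiv 1\pmod 3$, we have $\rho\le 2$ if $D=4$, and $\rho\le 4$ if $D=5$. For $D=4$, $D=5$ and $D\ge 6$ respectively, \eqref{eq:Q} thus follows from
\[
8n-4\ge 5n+2,\qquad 10n-5\ge 7n+4,\qquad 12n-6\ge 8n+5,
\]
all of which hold for $n\ge 3$.\qedhere
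\end{itemize}
\end{proof}

\end{document}
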